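\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheoremstyle{citing}{6pt}{6pt}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cAut}{\operatorname{Aut}^{\Gamma}_{\mathrm{comp}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cSt}{\operatorname{St}^{\mathrm{conj}}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\NConj}{\operatorname{Conj}_{\mathrm{N}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
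\newcommand{\ra}{\rangle}
\newcommand{\bs}{\setminus}

\title{Automorphisms of Partially Commutative Groups:\\
A Short Proof of the Balanced Graph Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Partially commutative groups, or right-angled Artin groups, range from free
groups to free Abelian groups, and much of their structure can be read from a
finite graph (see \cite{Charney} for a survey). Given a finite simple graph
$\Gamma$ with vertex set $X$, the \emph{partially commutative group}
$G=G(\Gamma)$ has generators $X$ and one relation $xy=yx$ for each edge
$\{x,y\}$.

Laurence \cite{Laurence}, completing work of Servatius \cite{Servatius}, proved
that $\Aut(G)$ is generated by graph automorphisms, inversions, transvections
and partial conjugations, and Day \cite{Day} found a finite presentation.
Decompositions of $\Aut(G)$ in terms of stabilisers of subgroups were obtained
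by Duncan, Kazachkov and Remeslennikov \cite{DKR}, by Duncan and Remeslennikov
\cite{DR2,DR3} and by Day and Wade \cite{DW}. Here we give a short proof of the
theorem in which \cite{DR2} culminates.

To state it, let $\lk(x)$ be the set of neighbours of a vertex $x$ and let
$x^\perp=\lk(x)\cup\{x\}$. For $Y\subseteq X$ put $G(Y)=\la Y\ra$ and
$Y^\perp=\bigcap_{y\in Y}y^\perp$, an empty intersection being $X$. Set
\[
\ad(x)=\lk(x)^\perp,\qquad [x]=\{y:\ad(y)=\ad(x)\},\qquad
\out(x)=\ad(x)\bs([x]\cup x^\perp).
\]
Intersections of sets $\ad(x)$ are called \emph{admissible}, and they form a
lattice $\cK$. The graph $\Gamma$ is \emph{balanced} if, for each vertex $v$,
the set $\out(v)$ meets at most one connected component of
$\Gamma\bs v^\perp$. Three subgroups of $\Aut(G)$ are involved.
\begin{itemize}
\item $\St(\cK)$ consists of the automorphisms mapping $G(Y)$ onto itself, for
every $Y\in\cK$.
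\item $\cSt(\cK)$ consists of those mapping $G(Y)$ onto a conjugate of itself,
for every $Y\in\cK$.
\item $\Conj(G)$ consists of those mapping every $x\in X$ to a conjugate of $x$.
\end{itemize}

\begin{varthm}[Theorem \ref{thm:main}]
The equality $\cSt(\cK)=\St(\cK)\Conj(G)$ holds if and only if $\Gamma$ is
balanced.
\end{varthm}

For connected graphs this is \cite[Theorem 4.19]{DR2}; we do not need
connectedness. The proof in \cite{DR2}, which is the only one known to us, first
obtains generators of $\cSt(\cK)$ from Laurence's theorem. For balanced graphs
it then changes the generating set and sorts words by means of a list of
commutation rules. For the converse it analyses the factors of a hypothetical
decomposition and applies Laurence's length reduction to a minimal
counterexample.

The proof below uses no generating set for any group of automorphisms, and no
length reduction. The main observation is that, for a balanced graph, an element
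of $\cSt(\cK)$ respects the \emph{pair} of subgroups
$G(\ad(v)\bs[v])\le G(\ad(v))$ up to conjugacy. This allows it to be made inner
on the class $[v]$ without changing the image of any other vertex, so one pass
through the classes gives the factorisation. For the converse we retract onto a
free group of rank three and look at a single word of length five.

Several ingredients have appeared before. The idea of correcting images of
generators one after another is used by Oh, Seo and Tranchida
\cite[Proposition 2.11]{OST}, who trace it to Laurence's proof. (In the arXiv
version of \cite{OST} the resulting factorisation is stated for all graphs. By
the theorem above a hypothesis is needed: the correcting maps are not always
automorphisms.) Automorphisms moving only one class are studied in \cite{DR3}.
The subgroups $G(\ad(v)\bs[v])$ occur in \cite{DW}, and, granted Laurence's
theorem, their invariance can be decided by a criterion of Guirardel and Sale
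\cite[Section 2.1]{GS}. We argue directly instead, by killing a link, as in the
projection homomorphisms of Charney, Crisp and Vogtmann \cite{CCV}. The
automorphism used for the converse is that of \cite{DR2}, with its two factors
interchanged.

Section \ref{sec:prelim} collects elementary facts and Section \ref{sec:st}
proves the theorem. Section \ref{sec:further} is a supplement, on which that
proof does not depend. It gives short proofs of two other decomposition theorems
of \cite{DR2}: the splitting of $\Aut(G)$ over graph automorphisms, and the
splitting of $\cSt(\cK)$ when no vertex is dominated.

\section{Preliminaries}\label{sec:prelim}

Maps are written on the right, $h^g=g^{-1}hg$, and $C_G(\cdot)$ denotes the
centraliser. For $Y\subseteq X$, the retraction $\pi_Y:G\to G(Y)$ fixes $Y$ and
kills $X\bs Y$. Its kernel is the normal closure of $X\bs Y$, and $G(Y)$ is the
partially commutative group of the full subgraph on $Y$. The proof of Theorem
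\ref{thm:main} quotes only the following standard facts.
\begin{enumerate}[(F1)]
\item For $x\in X$ we have $C_G(x)=G(x^\perp)=\la x\ra\times G(\lk(x))$
\cite{Baudisch,Servatius}.
\item In a free product $P*Q$, if $1\ne p\in P$ and $p^g\in P$ then $g\in P$
\cite[Section 4.1]{MKS}. Consequently, if non-trivial elements of $P^g$ and
$P^h$ commute, then $P^g=P^h$.
\item Every surjective endomorphism of $G$ is an automorphism, since $G$ is
finitely generated and residually finite \cite{HW}, \cite[Section 6.5]{MKS}.
\end{enumerate}

\begin{lemma}[{cf.\ \cite[Lemma 4.3]{DR2}}]\label{lem:retract}
Let $Y,Z\subseteq X$.
\begin{enumerate}[(i)]
\item For $g\in G$ we have $G(Y)\cap G(Z)^g\subseteq G(Y\cap Z)^{g\pi_Y}$. In
particular $G(Y)\cap G(Z)=G(Y\cap Z)$.
\item If $\phi\in\Aut(G)$ maps each of $G(Y)$ and $G(Z)$ onto a conjugate of
itself, then it does the same to $P=G(Y\cap Z)$.
\end{enumerate}
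\end{lemma}

\begin{proof}
For (i), apply $\pi_Y$. In (ii), part (i) shows that both $\phi$ and $\phi^{-1}$
map $P$ into conjugates of $P$. After composing $\phi$ with an inner
automorphism we therefore have $P\phi\subseteq P\subseteq(P\phi)^k$, for some
$k\in G$. Applying $\pi_{Y\cap Z}$, we may take $k\in P$, and then $P\phi=P$.
\end{proof}

\subsection{Admissible sets}

Directly from the definition, $x\in\ad(x)$, and
\begin{equation}\label{eq:adj}
\ad(x)\subseteq y^\perp\quad\text{whenever $x$ and $y$ are adjacent.}
\end{equation}

\begin{defn}
For $x\in X$ let $A_x=G(\ad(x))$ and $B_x=G(\ad(x)\bs[x])$.
\end{defn}

By (F1) and Lemma \ref{lem:retract}(i), the centraliser of $G(Y)$ is
$G(Y^\perp)$. In particular $A_x$ is the centraliser of $G(\lk(x))$.

\begin{lemma}\label{lem:ad}
Let $v,x,y\in X$.
\begin{enumerate}[(i)]
\item If $y\in\ad(x)$ then $\ad(y)\subseteq\ad(x)$. If also $y\notin[x]$ then
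$\ad(y)\subseteq\ad(x)\bs[x]$.
\item If $x$ and $y$ are adjacent then $A_x$ centralises $A_y$.
\item If $\ad(v)\not\subseteq v^\perp$ and $y\in\lk(v)$ then
$\ad(y)\subseteq\lk(v)$.
\item If $C$ is a component of $\Gamma\bs v^\perp$ meeting $\out(v)$, and
$x\in C$, then $\ad(x)\subseteq C\cup\lk(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in\lk(x)$, so that $u\in y^\perp$. We must show that
$\ad(y)\subseteq u^\perp$. If $u\ne y$ this is \eqref{eq:adj}. If $u=y$ then
$\ad(y)\subseteq x^\perp\subseteq y^\perp$. For the second statement, if
$\ad(y)$ meets $[x]$ then the first gives $\ad(x)\subseteq\ad(y)$, so $y\in[x]$.

(ii) Let $z\in\ad(x)\subseteq y^\perp$. If $z\ne y$ then $z\in\lk(y)$
centralises $A_y$. If $z=y$ then $\ad(y)\subseteq\ad(x)\subseteq z^\perp$.

(iii) A vertex $z\in\ad(v)\bs v^\perp$ is adjacent to $y$, so
$\ad(y)\subseteq v^\perp\cap z^\perp\subseteq\lk(v)$.

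(iv) If $z\in C\cap\out(v)$ then $v\notin\ad(z)$, by (i), so $z$ has a neighbour
outside $v^\perp$. Thus $|C|\ge2$. Hence $x$ has a neighbour $u\in C$, and
$\ad(x)\subseteq u^\perp\subseteq C\cup\lk(v)$.
\end{proof}

\section{Factorising the stabiliser $\cSt(\cK)$}\label{sec:st}

By Lemma \ref{lem:retract}(ii), an automorphism belongs to $\cSt(\cK)$ as soon
as it maps each $A_x$ onto a conjugate of $A_x$.

\begin{lemma}\label{lem:conj}
$\Conj(G)\le\cSt(\cK)$.
\end{lemma}

\begin{proof}
Let $\delta\in\Conj(G)$ and $x\in X$. Composing with an inner automorphism,
assume that $x\delta=x$. Then $\delta$ preserves $C_G(x)$ and the exponent sum
of $x$. By (F1) it preserves $G(\lk(x))$, and hence also the centraliser $A_x$
of this subgroup.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $v\in X$, and suppose that elements $w_u$, for $u\in[v]$, together with
$B_v$ generate $A_v$. Then there is $\rho\in\St(\cK)$ which maps each $u\in[v]$
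to $w_u$ and fixes all other vertices.
\end{lemma}

\begin{proof}
The prescribed image of each $x\in X$ lies in $A_x$, so by Lemma
\ref{lem:ad}(ii) these images define an endomorphism $\rho$. By hypothesis
$A_v\rho=A_v$. By Lemma \ref{lem:ad}(i), an admissible set $Y$ either misses
$[v]$ or contains $\ad(v)$, and in both cases $G(Y)\rho=G(Y)$. Taking $Y=X$ and
using (F3), we see that $\rho$ is an automorphism.
\end{proof}

\subsection{Balanced graphs}

The hypothesis on the graph enters through the next lemma.

\begin{lemma}\label{lem:pair}
Let $\Gamma$ be balanced, $\phi\in\cSt(\cK)$ and $v\in X$. Then there is an
inner automorphism $\iota$ such that $A_v\phi\iota=A_v$ and
$B_v\phi\iota\subseteq B_v$.
\end{lemma}

\begin{proof}
We may assume that $A_v\phi=A_v$, and must then find $g\in A_v$ with
$B_v\phi\subseteq B_v^g$. Put $L=\lk(v)$ and $Z=(\ad(v)\bs[v])\cap L$. Then
$B_v$ is generated by $Z\cup\out(v)$, and $G(Z)$ is central in $A_v$.

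Let $z\in Z$. By Lemma \ref{lem:retract}(i), $z\phi$ is conjugate within $A_v$
to an element of $A_z$, and $A_z\subseteq B_v$ by Lemma \ref{lem:ad}(i). Being
central in $A_v$, the element $z\phi$ lies in $B_v^g$ for \emph{every}
$g\in A_v$. If $\out(v)$ is empty there is nothing more to prove.

Otherwise let $C$ be the component of $\Gamma\bs v^\perp$ containing $\out(v)$.
By Lemma \ref{lem:ad}(iii) and (iv),
\begin{equation}\label{eq:closed}
\ad(y)\subseteq L\ \text{ for } y\in L,\qquad
\ad(x)\subseteq C\cup L\ \text{ for } x\in C.
\end{equation}
As $v\notin C\cup L$, it follows that $C\cup L$ misses $[v]$. Consider the
retraction $\pi=\pi_{X\bs L}$ onto the free product
\[
G(X\bs L)=G(C)*G(X\bs(C\cup L)).
\]
By the first half of \eqref{eq:closed}, $\phi^{-1}$ maps $\ker\pi$ into itself,
so $x\phi\pi\ne1$ for $x\in C$. By the second half, $x\phi\pi$ lies in a
conjugate of $G(C)$. Adjacent vertices have commuting images and $C$ is
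connected, so by (F2) a single conjugate $G(C)^h$ contains $x\phi\pi$ for all
$x\in C$.

Put $g=h\pi_{\ad(v)}$ and let $x\in\out(v)$. Since
$x\phi\in A_v=G(Z)\times G(\ad(v)\bs L)$, the element $x\phi$ is the product of
an element of $G(Z)=G(Z)^g\subseteq B_v^g$ and the element
\[
x\phi\pi\in A_v\cap G(C)^h\subseteq G(\ad(v)\cap C)^g\subseteq B_v^g.
\]
Hence $x\phi\in B_v^g$.
\end{proof}

\begin{theorem}\label{thm:main}
The equality $\cSt(\cK)=\St(\cK)\Conj(G)$ holds if and only if $\Gamma$ is
balanced.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:conj}, the product is always contained in $\cSt(\cK)$.

Suppose that $\Gamma$ is balanced, and let $\phi\in\cSt(\cK)$ and $v\in X$.
Lemma \ref{lem:pair}, applied to $\phi^{-1}$, gives $\psi=\phi^{-1}\iota$ with
$\iota$ inner, $A_v\psi=A_v$ and $B_v\psi\subseteq B_v$. Thus $[v]\psi$ and
$B_v$ generate $A_v$. By Lemma \ref{lem:replace} some $\rho\in\St(\cK)$ agrees
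with $\psi$ on $[v]$ and fixes the other vertices. Now $\rho\phi\in\cSt(\cK)$
agrees with the inner automorphism $\phi^{-1}\iota\phi$ on $[v]$, and with
$\phi$ on $X\bs[v]$. Replace $\phi$ by $\rho\phi$ and repeat, once for each of
the $m$ classes. No step alters the images of the other classes, so we reach
$\rho_m\cdots\rho_1\phi\in\Conj(G)$, with all $\rho_i\in\St(\cK)$. Therefore
$\phi\in\St(\cK)\Conj(G)$.

Now suppose that $a,b\in\out(v)$ lie in different components of
$\Gamma\bs v^\perp$. Then $F=\la a,b,v\ra$ is free of rank three; let
$\pi=\pi_{\{a,b,v\}}$. Let $\alpha\in\Conj(G)$ conjugate the component
containing $a$ by $v$ and fix the other vertices. (This is an automorphism
because every edge leaving that component ends in $\lk(v)$.) By Lemma
\ref{lem:replace} there is $\tau\in\St(\cK)$ sending $v$ to $vba$ and fixing the
other vertices. Then
\[
v\tau\alpha=vbv^{-1}av,
\]
while $x\tau\alpha$ is conjugate to $x$ for each vertex $x\ne v$.

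If the equality in the theorem holds then, taking inverses,
$\cSt(\cK)=\Conj(G)\St(\cK)$. So $\gamma=\delta\tau\alpha\in\St(\cK)$ for some
$\delta\in\Conj(G)$. Each $x\gamma$ is conjugate to $x\tau\alpha$, so
$\gamma\pi$ kills every vertex other than $a$, $b$ and $v$. Moreover
$a\gamma\pi\in A_a\pi=\la a\ra$, by Lemma \ref{lem:ad}(iv), and likewise
$b\gamma\pi\in\la b\ra$. Since $\gamma\pi$ maps $G$ onto $F$,
\[
F=\la a,b,w\ra,\quad\text{where $w=v\gamma\pi$ is conjugate in $F$ to }
vbv^{-1}av.
\]

The word $vbv^{-1}av$ is cyclically reduced, so the reduced form of $w$ contains
at least three letters $v^{\pm1}$. Multiplying $w$ on either side by elements of
$\la a,b\ra$, we obtain a reduced word $w_0$, of length at least three, which
begins and ends with letters $v^{\pm1}$. The reduced form of any non-zero power
of $w_0$ has the same properties. Hence nothing cancels in a product in which
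such powers alternate with non-trivial reduced words in $a$ and $b$. So every
element of $F=\la a,b,w_0\ra$ outside $\la a,b\ra$ has length at least three.
As $v$ has length one, this is a contradiction.
\end{proof}

\begin{rem}
For balanced graphs the proof gives slightly more: the factor in $\Conj(G)$
conjugates all the vertices of any one class by the same element. Thus, in the
notation of \cite{DR2}, $\Conj(G)$ may be replaced in the theorem by its
subgroup $\Conj_{\mathrm V}(G)$.
\end{rem}

\section{Two semi-direct decompositions}\label{sec:further}

\subsection{Graph automorphisms}

Fix a total order on each class $[x]$. Automorphisms of $\Gamma$ permute the
classes; let $\cAut(G)$ be the subgroup of $\Aut(G)$ induced by those which are
order-preserving on each class. The next theorem is deduced from Laurence's
generating set both in \cite[Theorem 4.4]{DR2} and in \cite[Section 3.1]{DW}. We
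need instead only the centraliser theorem \cite{Baudisch,Servatius}, in the
following form.

Let $w\ne1$ be of least length in its conjugacy class, and let $S$ be the set of
vertices occurring in a shortest word for $w$. Let $S_1,\dots,S_k$ be the
components of the graph on $S$ in which non-commuting vertices are joined. Then
there are elements $r_i\in G(S_i)$, of infinite order, such that
\[
C_G(w)=\la r_1\ra\times\dots\times\la r_k\ra\times G(S^\perp\bs S).
\]
The comparison of ranks with which the proof begins is due to Laurence (see
\cite[Proposition 3.5 and Lemma 6.2]{Laurence}).

\begin{theorem}\label{thm:graph}
$\Aut(G)=\cSt(\cK)\rtimes\cAut(G)$.
\end{theorem}

\begin{proof}
Let $\phi\in\Aut(G)$. Its matrix on $G/[G,G]$ has non-zero determinant, so there
is a permutation $\sigma$ of $X$ such that $x\sigma$ has non-zero exponent sum
in $x\phi$, for all $x$. Fix $x$, put $y=x\sigma$, and let $w$ be a shortest
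conjugate of $x\phi$. In the notation above we may assume that $y\in S_1$, so
\[
\lk(y)\supseteq S_2\cup\dots\cup S_k\cup(S^\perp\bs S).
\]
Abelianising $C_G(x)\cong C_G(w)$ gives
$|x^\perp|=k+|S^\perp\bs S|\le|y^\perp|$. Summing over $x$ shows that equality
always holds. Hence $S_2,\dots,S_k$ are single vertices and the displayed
inclusion is an equality. It follows that
\begin{equation}\label{eq:cw}
C_G(w)=\la r_1\ra\times G(\lk(y))\quad\text{and}\quad S\subseteq\ad(y).
\end{equation}
In particular $x\phi$ is conjugate into $A_{x\sigma}$.

If $x\sigma$ and $z\sigma$ are adjacent then, by Lemma \ref{lem:ad}(ii), some
conjugates of $x$ and $z$ commute. This cannot happen in the free group on $x$
and $z$, so applying $\pi_{\{x,z\}}$ shows that $x$ and $z$ are adjacent. As
$\Gamma$ is finite, $\sigma$ is a graph automorphism.

We claim that $\phi\sigma^{-1}\in\cSt(\cK)$. To prove this we may assume that
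$\sigma=1$ and, for a given $x$, that $x\phi=w$. If $\ad(x)\subseteq x^\perp$
then $S_1=\{x\}$ and $C_G(w)=G(x^\perp)$. So $\phi$ preserves $G(x^\perp)$ and
its centraliser $G(\ad(x)\cap x^\perp)=A_x$. Otherwise Lemma \ref{lem:ad}(iii)
shows that the exponent sum of $x$ vanishes on $G(\lk(x))\phi$. It does not
vanish on $w$, and by \eqref{eq:cw}
\[
C_G(w)=\la w\ra\times G(\lk(x))\phi=\la r_1\ra\times G(\lk(x)).
\]
Thus its kernel on $C_G(w)$ is equal to both $G(\lk(x))\phi$ and $G(\lk(x))$.
Taking centralisers gives $A_x\phi=A_x$, and the claim follows.

Write $\sigma=\beta\kappa$, where the permutation $\beta$ preserves each class
and $\kappa$ maps classes to classes preserving order. Lemma \ref{lem:replace}
gives $\beta\in\St(\cK)$, so $\kappa\in\cAut(G)$ and $\phi\in\cSt(\cK)\kappa$.
Graph automorphisms permute $\cK$, so they normalise $\cSt(\cK)$. Finally, if
$\kappa\in\cAut(G)\cap\cSt(\cK)$ then Abelianising gives
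$\ad(x\kappa)=\ad(x)$ for all $x$, whence $\kappa=1$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.4]{DR2} the group $\cSt(\cK)$ is also identified with the
group $\Aut^*(G)$ generated by inversions, transvections and partial
conjugations. This identification does rest on Laurence's theorem. By Lemmas
\ref{lem:conj} and \ref{lem:replace}, $\Aut^*(G)\le\cSt(\cK)$. Also $\Aut^*(G)$
is normalised by graph automorphisms and contains the permutations $\beta$
above, as a transposition within a class is a product of transvections and
inversions. So Laurence's theorem gives $\Aut(G)=\Aut^*(G)\cAut(G)$, and Theorem
\ref{thm:graph} then gives $\Aut^*(G)=\cSt(\cK)$.
\end{rem}

\subsection{Graphs without dominated vertices}

A vertex $y$ is \emph{dominated} if $\ad(y)\not\subseteq y^\perp$. Let $\cL$ be
the lattice of sets $Y^\perp$, for $Y\subseteq X$, and define $\St(\cL)$ in the
same way as $\St(\cK)$. Let $\NConj(G)\le\Conj(G)$ consist of the automorphisms
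which act on each $A_x$ as conjugation by some element of $G$.

\begin{theorem}[{\cite[Theorem 4.10]{DR2}}]
Each of the following holds if and only if $\Gamma$ has no dominated vertex.
\begin{enumerate}[(i)]
\item $\cSt(\cK)=\NConj(G)\rtimes\St(\cL)$.
\item $\cSt(\cK)=\Conj(G)\rtimes\St(\cL)$.
\item $\cSt(\cK)=\Conj(G)\rtimes\St(\cK)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that no vertex is dominated. Then $\Gamma$ is balanced and
$\ad(x)=x^{\perp\perp}\subseteq x^\perp$ for all $x$. Each member of $\cL$ is a
union of sets $x^{\perp\perp}$, and $\cK\subseteq\cL$, so $\St(\cL)=\St(\cK)$.
Each $A_x$ is Abelian, and so embeds in $G/[G,G]$. Hence an automorphism which
acts trivially on $G/[G,G]$ and maps $A_x$ onto $A_x^g$ acts on $A_x$ as
conjugation by $g$. The kernel of the action of $\cSt(\cK)$ on $G/[G,G]$
therefore lies in $\NConj(G)$ and meets $\St(\cK)$ trivially. It contains
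$\Conj(G)$, so it equals both $\Conj(G)$ and $\NConj(G)$. All three statements
now follow from Theorem \ref{thm:main}.

Conversely let $x\in\ad(y)\bs y^\perp$. By Lemma \ref{lem:replace} the maps
$y\mapsto y^x$ and $y\mapsto yx$, fixing the other vertices, belong to
$\St(\cK)$. The first is a non-trivial element of $\Conj(G)$, so (iii) fails.
The second does not preserve the image of $G(y^\perp)$ in $G/[G,G]$, whereas
$\Conj(G)$ and $\St(\cL)$ do, so (i) and (ii) fail.
\end{proof}

\end{document}
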